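# Frames of translates with prescribed fine structure: a short proof by bubble sort

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benac, Massey and Stojanoff characterized the fiberwise norms and spectra of Bessel systems of translates in a finitely generated shift-invariant space. They deduced that convex potentials attain their minimum when the norms of the generators are prescribed. We give short, complete proofs of both theorems from one lemma. The lemma produces vectors of prescribed norms by plane rotations performed in the fixed order of bubble sort. Since this order does not depend on the data, the construction is automatically measurable. The second theorem then follows from one constant unitary matrix and the tangent-line inequality.

## 1. The theorems

### Setting

Write $[n]=\{1,\dots,n\}$ and $\mathbb T^k=[-\frac12,\frac12)^k$, with Lebesgue measure $|\cdot|$. Hilbert spaces are complex and separable, inner products are linear in the first variable, and $(v\otimes v)u=\langle u,v\rangle v$.

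Let $\mathcal W\subset L^2(\mathbb R^k)$ be the closed span of the integer translates of finitely many functions $\psi_1,\dots,\psi_N$. Put
$$\Gamma f(x)=(\hat f(x+z))_{z\in\mathbb Z^k},\qquad J(x)=\operatorname{span}\{\Gamma\psi_i(x):i\in[N]\},\qquad d(x)=\dim J(x).$$
For $F=(f_1,\dots,f_n)\in\mathcal W^n$, let $E(F)$ be the family of all integer translates of the $f_j$. Let $\lambda^F_1(x)\ge\lambda^F_2(x)\ge\cdots$ be the eigenvalues of the positive finite-rank operator
$$S_F(x)=\sum_{j=1}^n\Gamma f_j(x)\otimes\Gamma f_j(x).$$
They are measurable in $x$, being continuous functions of the Gram matrix of the vectors $\Gamma f_j(x)$.

Beyond textbook linear algebra and calculus, we use only the standard fiberization facts in terms of which the problem is posed [4, Proposition 1.5 and Theorem 2.3], [14].

* **(F1)** The map $\Gamma:L^2(\mathbb R^k)\to L^2(\mathbb T^k,\ell^2(\mathbb Z^k))$ is unitary. A function $f\in L^2(\mathbb R^k)$ belongs to $\mathcal W$ if and only if $\Gamma f(x)\in J(x)$ a.e.
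* **(F2)** $E(F)$ is a Bessel sequence if and only if $\lambda_1^F\in L^\infty$. Its frame operator then has fibers $S_F(x)$. It is a frame for $\mathcal W$ with bounds $0<A\le B$ if and only if $A\le S_F(x)\le B$ on $J(x)$ for a.e. $x$.

For finite nonnegative lists $\alpha$ and $\lambda$, with $\lambda$ nonincreasing, pad both with zeros to a common length. Majorization $\alpha\prec\lambda$ means that the totals agree and that
$$\sum_{j\in I}\alpha_j\le\lambda_1+\dots+\lambda_{\#I}\qquad\text{for every index set }I.$$

### Prescribed fine structure

The main theorem of [2] is the following.

**Theorem A** ([2, Theorem 3.4]). *Let $\alpha_1,\dots,\alpha_n$ and $\lambda_1\ge\lambda_2\ge\cdots$ be nonnegative measurable functions on $\mathbb T^k$, with $\lambda_1\in L^\infty$. The following are equivalent.*

1. *There is $F\in\mathcal W^n$ such that $E(F)$ is Bessel and, for a.e. $x$,*
$$\|\Gamma f_j(x)\|^2=\alpha_j(x)\quad(j\in[n]),\qquad \lambda_j^F(x)=\lambda_j(x)\quad(j\ge1).$$
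2. *For a.e. $x$, we have $\lambda_j(x)=0$ for $j>\min\{n,d(x)\}$, and $(\alpha_j(x))_{j\le n}\prec(\lambda_j(x))_{j\le d(x)}$.*

The ordering and boundedness of the $\lambda_j$ are left implicit in [2]. Both are forced by statement 1, so stating them loses nothing.

### Optimal systems with prescribed norms

Now let $\mathcal W\ne\{0\}$, and let $\alpha_1\ge\dots\ge\alpha_n>0$ be numbers. Let $\mathfrak B_\alpha$ be the set of $F\in\mathcal W^n$ such that $E(F)$ is Bessel and $\|f_j\|^2=\alpha_j$ for all $j$. The potential associated with a convex function $\varphi:[0,\infty)\to[0,\infty)$ is
$$P_\varphi(F)=\int_{\mathbb T^k}\sum_{j=1}^{d(x)}\varphi(\lambda_j^F(x))\,dx.$$

To describe its minimizers, put
$$X_j=\{x:d(x)\ge j\},\qquad D=\operatorname{ess\,sup}d,\qquad r=\min\{n,D\},$$
$$t_m=|X_1|+\dots+|X_m|,\qquad A_m=\alpha_1+\dots+\alpha_m\qquad(0\le m\le n).$$
Thus $0=t_0<\dots<t_r=\dots=t_n$. Let $H$ be the least concave function on $[0,t_r]$ with $H(t_m)\ge A_m$ for $0\le m\le n$. Its graph is the upper boundary of the convex hull of the points $(t_m,A_m)$. Let $\mu_j$ be the slope of $H$ on $[t_{j-1},t_j]$ for $j\le r$, and let $\mu_j=0$ for $j>r$.

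**Theorem B.** *There is $F^{\rm op}\in\mathfrak B_\alpha$ with $\lambda_j^{F^{\rm op}}=\mu_j\mathbf 1_{X_j}$ a.e. for all $j$. It has the following properties.*

1. *$P_\varphi(F^{\rm op})\le P_\varphi(F)$ for every $F\in\mathfrak B_\alpha$ and every convex $\varphi$.*
2. *If equality holds for some strictly convex $\varphi$, then $\lambda_j^F=\mu_j\mathbf 1_{X_j}$ a.e. for all $j$.*
3. *If $n\ge D$, then $E(F)$ is a frame for $\mathcal W$ for every $F\in\mathfrak B_\alpha$ with these eigenvalues.*

The optimal eigenvalues are constant on each level set of $d$, so Theorem B contains the other main result of [2], its Theorem 4.13. In that theorem $F^{\rm op}$ may depend on $\varphi$, and the frame property requires $\varphi$ to be differentiable.

## 2. Earlier proofs and what is new

**Earlier proofs of Theorem A.** At a single point $x$, Theorem A is the Schur–Horn theorem [11]. The shortest proof of Horn's half that I know is that of Chan and Li [8], as presented by Carlen and Lieb [7]. It sorts both lists, locates a pivot index, rotates there, and recurses. Both the sorting permutation and the pivot depend on the data.

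The proof in [2] makes the similar induction in [12] measurable. It sorts measurably, partitions the torus according to degenerate cases and the pivot, and refers to [12] for the majorization needed to continue. It then passes from matrices to vectors separately for $n<d$ and $n\ge d$, on each level set of $d$. Bownik and Szyszkowski [6] later use this measurable Schur–Horn theorem by citation. One could instead combine the pointwise theorem with the Kuratowski–Ryll-Nardzewski selection theorem [13], but that route needs both theorems.

**Earlier proofs of Theorem B.** In [2], the case of constant dimension is treated by majorization and water-filling in probability spaces, together with Theorem A. The general case is reduced to a finite model, which is handled by compactness and a perturbation argument.

That the minimizer can be chosen independently of $\varphi$ was conjectured in [2]. Benac, Massey, Ruiz and Stojanoff [5] settled this through a finite-step algorithm and majorization in a finite model, stated for equally weighted blocks of dimension at most $n$. They also found that the optimal spectra are truncations of one vector. The passage from that model to shift-invariant spaces rests on the reduction in [2].

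**What is new.** The contribution is the proofs.

* Lemma 1 proves Horn's theorem for complex vectors by rotations in a fixed sequence of coordinate planes. It has no sorting step and no pivot, and its inductive step is a single inequality. The argument is no longer than the pointwise proof in [7], yet it already gives the measurable statement. Theorem A follows without a selection theorem and without distinguishing dimensions.
* Theorem B is proved directly in $L^2(\mathbb R^k)$, for all $n$ and all dimension functions at once. The proof uses neither Theorem A, nor rearrangements of functions, nor the constant-dimension case, nor a finite model.

**Borrowed ideas.** Fixing one norm at a time by plane rotations is classical [8, 9, 12], and the choice of phase in the rotation below appears in [3]. For a nonincreasing list, the squared norms left by one of our sweeps are those given by the Top Kill rule of [10]. Concave majorants are a classical tool for minimizing convex sums under partial-sum constraints [15, 1]. Our constant unitary matrix is an analogue of the single doubly stochastic matrix used for all blocks in [5].

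The complementary description by eigensteps in [2] is not needed and is not treated here.

## 3. The sweep lemma

For an $n\times n$ matrix $U$, write $(v_1,\dots,v_n)=(g_1,\dots,g_n)U$ to mean $v_j=\sum_iU_{ij}g_i$. If $U$ is unitary, then
$$\sum_j v_j\otimes v_j=\sum_j g_j\otimes g_j.\tag{1}$$
Taking traces shows that the sum of the squared norms is also preserved.

**Rotating a pair.** Suppose that $b$ lies between $\|u\|^2$ and $\|v\|^2$, in either order. Reading $0/0$ as $1$, put
$$s=\frac{b-\|v\|^2}{\|u\|^2-\|v\|^2}\in[0,1],\qquad \omega=\mathrm i\,\frac{\langle u,v\rangle}{|\langle u,v\rangle|},$$
and replace $(u,v)$ by
$$u'=\sqrt{1-s}\;u-\sqrt s\;\omega v,\qquad v'=\sqrt s\;u+\sqrt{1-s}\;\omega v.\tag{2}$$
This is multiplication by a $2\times2$ unitary matrix. Since $\operatorname{Re}\langle u,\omega v\rangle=0$, we have
$$\|v'\|^2=s\|u\|^2+(1-s)\|v\|^2=b.$$

**Lemma 1.** *Let $g_1,\dots,g_n$ be vectors in a Hilbert space, and put $L_m=\|g_1\|^2+\dots+\|g_m\|^2$. Suppose that $\alpha_1,\dots,\alpha_n\ge0$ satisfy*
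$$\sum_{j\in I}\alpha_j\le L_{\#I}\quad\text{for all }I\subseteq[n],\text{ with equality for }I=[n].\tag{M}$$
*Then there is a unitary $U$ such that $(v_1,\dots,v_n)=(g_1,\dots,g_n)U$ satisfies $\|v_j\|^2=\alpha_j$ for all $j$. If the $g_j$ and $\alpha_j$ depend measurably on a parameter, so does $U$.*

Neither list is assumed to be ordered, and the $g_j$ need not be orthogonal. As in bubble sort, we carry the shortest vector seen so far to the right. The one change is that its squared norm is never allowed to fall below $\alpha_n$.

*Proof.* We use induction on $n$. For $n=1$ take $U=1$.

Let $n\ge2$, and write $a=\alpha_n$ and $\gamma_j=\|g_j\|^2$. Condition (M) for $\{n\}$, $[n-1]$ and $[n]$ gives $\gamma_1\ge a\ge\gamma_n$. Put
$$b_m=\max\{a,\min(\gamma_1,\dots,\gamma_m)\}.$$
Then $b_1=\gamma_1$ and $b_n=a$. Moreover $b_{m+1}=\min\{b_m,\max(a,\gamma_{m+1})\}$, which lies between $b_m$ and $\gamma_{m+1}$.

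For $m=1,\dots,n-1$ in turn, the vectors in positions $m$ and $m+1$ have squared norms $b_m$ and $\gamma_{m+1}$. Rotate them by (2) so that the second has squared norm $b_{m+1}$. Call the final list $(h_1,\dots,h_{n-1},v_n)$, so that $\|v_n\|^2=a$.

The first $m$ rotations preserve the sum of the first $m+1$ squared norms, and later rotations do not touch the first $m$ positions. Hence, for $1\le m<n$,
$$\sum_{j\le m}\|h_j\|^2=L_{m+1}-b_{m+1}\ \ge\ L_{m+1}-\max(a,\gamma_{m+1})=\min\{L_{m+1}-a,\ L_m\}.$$
If $I\subseteq[n-1]$ has $m$ elements, then (M) for $I\cup\{n\}$ and for $I$ shows that this minimum is at least $\sum_{j\in I}\alpha_j$. Also $\sum_{j<n}\|h_j\|^2=L_n-a=\sum_{j<n}\alpha_j$. So $h_1,\dots,h_{n-1}$ and $\alpha_1,\dots,\alpha_{n-1}$ satisfy (M), and the induction hypothesis applies to them.

The resulting $U$ is a product of $\binom n2$ rotations in a fixed sequence of positions. Each is given by the Borel formulas above, so $U$ is measurable when the data are. ∎

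## 4. Proof of Theorem A

**Necessity.** Let $F\in\mathcal W^n$. For a.e. $x$, the operator $S_F(x)$ is a sum of $n$ operators of rank at most one with range in $J(x)$. Therefore
$$\lambda_j^F(x)=0\qquad\text{for }j>\min\{n,d(x)\}.\tag{3}$$
For $I\subseteq[n]$, the operator $S_I=\sum_{j\in I}\Gamma f_j(x)\otimes\Gamma f_j(x)$ has rank at most $\#I$, and $0\le S_I\le S_F(x)$. By the min–max principle, its $j$th eigenvalue is at most $\lambda_j^F(x)$. Taking its trace gives Schur's inequality
$$\sum_{j\in I}\|\Gamma f_j(x)\|^2\le\sum_{j\le\#I}\lambda_j^F(x),\qquad\text{with equality for }I=[n].\tag{4}$$
By (3) and (4), statement 1 implies statement 2.

**A measurable basis.** We use the Gram–Schmidt process. Recursively, let $e_j(x)$ be the normalization of the first nonzero vector among
$$\Gamma\psi_i(x)-\sum_{l<j}\langle\Gamma\psi_i(x),e_l(x)\rangle e_l(x),\qquad i=1,\dots,N,$$
and let $e_j(x)=0$ if they all vanish. The fields $e_j$ are measurable. The vectors $e_1(x),\dots,e_{d(x)}(x)$ form an orthonormal basis of $J(x)$, and $e_j(x)=0$ for $j>d(x)$.

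**Sufficiency.** Assume statement 2. After setting all the $\alpha_j$ and $\lambda_j$ to zero on a null set, we may assume that it holds for every $x$.

Put $g_j(x)=\sqrt{\lambda_j(x)}\,e_j(x)$ for $j\in[n]$. Since $\lambda_j(x)=0$ whenever $e_j(x)=0$, we have $\|g_j(x)\|^2=\lambda_j(x)$. The assumed majorization is therefore (M). Lemma 1 and (1) give measurable fields $v_j(x)\in J(x)$ with
$$\|v_j(x)\|^2=\alpha_j(x),\qquad \sum_{j=1}^nv_j(x)\otimes v_j(x)=\sum_{j=1}^n\lambda_j(x)\,e_j(x)\otimes e_j(x).$$
Since $\alpha_j\le\lambda_1\in L^\infty$, (F1) gives $f_j\in\mathcal W$ with $\Gamma f_j=v_j$. The two identities say that $F=(f_1,\dots,f_n)$ has the prescribed norms and eigenvalues. By (F2), $E(F)$ is Bessel. ∎

## 5. Proof of Theorem B

The graph of $H$ is a concave polygonal line from $(0,0)$ to $(t_r,A_n)$, with vertices among the points $(t_m,A_m)$. Its last edge starts at a height $A_m<A_n$. Hence $\mu_1\ge\dots\ge\mu_r>0$, and
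$$\sum_{j\le m}\mu_j|X_j|=H(t_m)\ge A_m\qquad(m\in[n]).\tag{5}$$
Equality holds in (5) for $m=n$. It also holds at every corner, that is, at every $m<r$ with $\mu_m>\mu_{m+1}$.

**Construction.** With the fields $e_j$ of Section 4, define $g_j\in\mathcal W$ by $\Gamma g_j=\sqrt{\mu_j}\,e_j$ for $j\in[n]$. Then $\|g_j\|^2=\mu_j|X_j|$. Since $\alpha$ is nonincreasing, (5) gives (M) for these vectors in the Hilbert space $L^2(\mathbb R^k)$.

By Lemma 1 there is a unitary matrix $U$ such that the entries of $F^{\rm op}=(g_1,\dots,g_n)U$ have squared norms $\alpha_1,\dots,\alpha_n$. Since $\Gamma$ is linear, the same $U$ acts in every fiber, and (1) gives
$$S_{F^{\rm op}}(x)=\sum_{j=1}^n\mu_j\,e_j(x)\otimes e_j(x)\quad\text{a.e.}$$
Thus $\lambda_j^{F^{\rm op}}=\mu_j\mathbf 1_{X_j}$ a.e., and $F^{\rm op}\in\mathfrak B_\alpha$.

**Optimality.** Let $F\in\mathfrak B_\alpha$. By (3), $\lambda_j^F$ vanishes a.e. outside $X_j$, and it vanishes a.e. on $\mathbb T^k$ when $j>r$. Put $\Delta_0=0$ and
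$$\Delta_m=\sum_{j\le m}\int_{X_j}(\lambda_j^F-\mu_j)\,dx.$$
Integrating (4) with $I=[m]$ gives $\Delta_m\ge A_m-H(t_m)$, with equality for $m=n$. So $\Delta_m\ge0$ at every corner, and $\Delta_r=\Delta_n=0$.

For $j\le r$, let $c_j$ be the right derivative of $\varphi$ at $\mu_j$. It is finite because $\mu_j>0$. Convexity gives $c_1\ge\dots\ge c_r$ and
$$\varphi(y)-\varphi(\mu_j)\ge c_j(y-\mu_j)\qquad(y\ge0).\tag{6}$$
Both potentials are finite, and their terms with $j>r$ agree. By (6) and summation by parts,
$$\begin{aligned}
P_\varphi(F)-P_\varphi(F^{\rm op})&=\sum_{j=1}^r\int_{X_j}\big(\varphi(\lambda_j^F)-\varphi(\mu_j)\big)\,dx\\
&\ge\sum_{j=1}^rc_j(\Delta_j-\Delta_{j-1})=\sum_{m=1}^{r-1}(c_m-c_{m+1})\Delta_m\ \ge\ 0.
\end{aligned}$$
The last inequality holds because $c_m=c_{m+1}$ unless $m$ is a corner. This proves part 1.

**Equality.** If $\varphi$ is strictly convex, then (6) is strict for $y\ne\mu_j$. Equality of the potentials therefore forces $\lambda_j^F=\mu_j$ a.e. on $X_j$ for each $j\le r$. Together with (3), this proves part 2.

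**Frame property.** If $n\ge D$, then $r=D$. When $\lambda_j^F=\mu_j\mathbf 1_{X_j}$ for all $j$, the eigenvalues of $S_F(x)$ on $J(x)$ lie in $[\mu_D,\mu_1]\subset(0,\infty)$ for a.e. $x$. Part 3 follows from (F2). ∎

**Remark (constant dimension).** The explicit formulas of [2, Theorems 4.7 and 4.8] also follow. Suppose that $d=D$ a.e. on $X_1$, and put $p=|X_1|$ and $c=\mu_r$. Let $t_q$, with $q<r$, be the left endpoint of the last edge of $H$.

The points $(mp,A_m)$ with $m\le q$ already form a concave polygonal line, so $\mu_j=\alpha_j/p\ge c$ for $j\le q$. Inequality (5) at $q+1$ gives $\alpha_{q+1}/p\le c$. Hence
$$\mu_j=\max\{\alpha_j/p,\ c\}\qquad(j\le r).$$

Now let $F\in\mathfrak B_\alpha$ have the optimal eigenvalues, and put $\beta_j(x)=\|\Gamma f_j(x)\|^2$. For $I=[m]$ with $m\le q$, the two sides of (4) have the same integral. So $\beta_j=\mu_j$ a.e. on $X_1$ for $j\le q$. Then (4) with $I=[q]\cup\{j\}$ gives $\beta_j\le c$ for $j>q$. Writing $\beta^\downarrow$ for the nonincreasing rearrangement, we obtain $\mu_j=\max\{\beta_j^\downarrow(x),c\}$ for $j\le r$ and a.e. $x\in X_1$.

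## References

1. P. T. Akhil and R. Sundaresan, *Algorithms for separable convex optimization with linear ascending constraints*, Sādhanā 43 (2018); arXiv:1608.08000.
2. M. J. Benac, P. Massey and D. Stojanoff, *Frames of translates with prescribed fine structure in shift invariant spaces*, J. Funct. Anal. 271 (2016); arXiv:1512.07122. Theorem numbers refer to the arXiv text.
3. W. Arveson and R. V. Kadison, *Diagonals of self-adjoint operators*, arXiv:math/0508482.
4. M. Bownik, *The structure of shift-invariant subspaces of $L^2(\mathbb R^n)$*, J. Funct. Anal. 177 (2000), 282–309.
5. M. J. Benac, P. Massey, M. Ruiz and D. Stojanoff, *Optimal frame designs for multitasking devices with weight restrictions*, Adv. Comput. Math. 46 (2020); arXiv:1705.03376.
6. M. Bownik and M. Szyszkowski, *Measurable selector in Kadison's carpenter's theorem*, arXiv:1803.03632.
7. E. A. Carlen and E. H. Lieb, *Short proofs of theorems of Mirsky and Horn on diagonals and eigenvalues of matrices*, Electron. J. Linear Algebra 18 (2009), 438–441.
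8. N. N. Chan and K.-H. Li, *Diagonal elements and eigenvalues of a real symmetric matrix*, J. Math. Anal. Appl. 91 (1983), 562–566.
9. I. S. Dhillon, R. W. Heath Jr., M. A. Sustik and J. A. Tropp, *Generalized finite algorithms for constructing Hermitian matrices with prescribed diagonal and spectrum*, SIAM J. Matrix Anal. Appl. 27 (2005), 61–71.
10. M. Fickus, D. G. Mixon, M. J. Poteet and N. Strawn, *Constructing all self-adjoint matrices with prescribed spectrum and diagonal*, arXiv:1107.2173.
11. A. Horn, *Doubly stochastic matrices and the diagonal of a rotation matrix*, Amer. J. Math. 76 (1954), 620–630.
12. R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press, 2013.
13. K. Kuratowski and C. Ryll-Nardzewski, *A general theorem on selectors*, Bull. Acad. Polon. Sci. 13 (1965), 397–403.
14. A. Ron and Z. Shen, *Frames and stable bases for shift-invariant subspaces of $L_2(\mathbb R^d)$*, Canad. J. Math. 47 (1995), 1051–1094.
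15. A. F. Veinott Jr., *Least $d$-majorized network flows with inventory and statistical applications*, Management Sci. 17 (1971), 547–567.
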